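\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumitem,hyperref}

\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{ex}[defi]{Example}
\newtheorem{rem}[defi]{Remark}
\newtheorem{notation}[defi]{Notation}

\theoremstyle{plain}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{cor}[defi]{Corollary}

\newcommand{\thh}{\mathsf{THH}}
\newcommand{\cothh}{\mathsf{coTHH}}
\newcommand{\barc}{\mathsf{Bar}_\bullet}
\newcommand{\cobar}{\mathsf{coBar}^\bullet}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\Tot}{\mathsf{Tot}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\Ext}{\mathsf{Ext}}
\newcommand{\Tor}{\mathsf{Tor}}
\newcommand{\Fin}{\mathsf{Fin}}
\newcommand{\assoc}{\mathsf{Assoc}}
\newcommand{\act}{\mathsf{act}}
\newcommand{\op}{\mathsf{op}}
\newcommand{\sph}{\mathbb{S}}
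\newcommand{\z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\fp}{\mathbb{F}_p}
\newcommand{\C}{\mathcal{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\ot}{\otimes}
\DeclareMathOperator*{\colim}{colim}

\title[The range of Spanier--Whitehead duality for coTHH]{The range of Spanier--Whitehead duality for topological coHochschild homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the connective Noetherian commutative ring spectra over which the topological coHochschild homology of every connective coalgebra of finite type is dual to the topological Hochschild homology of the dual algebra. They are exactly the regular ones. This extends a theorem of Bay\i nd\i r and P\'eroux from discrete rings of finite global dimension to $ko$, $ku$, $tmf$ and all regular rings, and shows that it fails over $\sph$ and $MU$. For coconnective coalgebras, we prove that their hypothesis is necessary. Over an arbitrary connective base, we characterize the bounded below cocommutative coalgebras for which the duality holds with coefficients.
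\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Background}

Hess and Shipley \cite{HS} attach to a coalgebra spectrum $C$ its topological coHochschild homology $\cothh(C)$, the totalization of a cyclic cobar construction. This lifts to spectra the algebraic invariants of \cite{Doi} and \cite{HPS}. The guiding example is the suspension spectrum of a simply connected space $X$, for which
\begin{equation}\label{eq loops}
\cothh(\Sigma^\infty_+X)\simeq \Sigma^\infty_+\LL X,
\end{equation}
where $\LL X$ is the free loop space; see \cite{Kuhn}, \cite{Mal} and \cite[3.7]{HS}. A spectral sequence for coTHH is constructed in \cite{tools}, and coefficients in Thom spectra are studied in \cite{Zha}.

Since much more is known about topological Hochschild homology (THH), one would like to compute coTHH from it. Let $R$ be a commutative ring spectrum and let $C$ be an $R$-coalgebra. The linear dual $C^\vee$ is an $R$-algebra, and there is always a comparison map
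\[
\theta_C\colon \cothh^R(C)\longrightarrow \left(\thh^R(C^\vee)\right)^\vee.
\]
For the suspension spectrum of a finite simply connected complex, the agreement of the two sides is a known description of the free loop space \cite{Kuhn, Cam, Mal}. The general result is due to Bay\i nd\i r and P\'eroux \cite[4.1]{BP}: the two sides agree when $C$ is \emph{quasi-proper}, which amounts to asking that $C^{\ot r}\to((C^\vee)^{\ot r})^\vee$ be an equivalence for all $r$. They check this condition when $C$ is dualizable. They also check it when $R$ is a discrete Noetherian ring of finite global dimension and $C$ is of finite type and either connective or coconnective \cite[1.3]{BP}; the ring may be any discrete ring if the homotopy groups of $C$ are free.

We are not aware of a later improvement. These results leave open whether non-dualizable coalgebras of finite type satisfy the duality over bases such as $ku$ or the sphere spectrum, and whether any of the hypotheses is necessary.

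\subsection*{The base rings for which duality holds}

A connective commutative ring spectrum $R$ is \emph{Noetherian} if $\pi_0R$ is Noetherian and each $\pi_iR$ is finitely generated over it. We call $R$ \emph{regular} if every finitely presented $\pi_0R$-module is perfect as an $R$-module. This notion is called almost regularity in \cite{BL}, and for discrete Noetherian rings it is the usual one. Our main result is the following.

\begin{thm}[Theorem \ref{thm connective}]\label{intro connective}
Let $R$ be a connective Noetherian commutative ring spectrum. Then
\[
\cothh^R(C)\simeq\left(\thh^R(C^\vee)\right)^\vee
\]
for every connective $R$-coalgebra $C$ of finite type if and only if $R$ is regular. If $R$ is regular, then $\theta_C$ is an equivalence for every bounded below $C$ of finite type. If it is not, there is a simply connected cocommutative $C$ of finite type for which the two sides are not equivalent by any map.
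\end{thm}

The duality therefore holds over $ko$, $ku$ and $tmf$, which are regular by \cite{BL}. It also holds over $\thh(\fp)$, and over regular rings of infinite Krull dimension. It fails over $\sph$ and $MU$, for which $\fp\ot_R\fp$ is unbounded, and over every singular Noetherian ring.

For coconnective coalgebras the answer is different: the hypothesis of \cite{BP} cannot be weakened. We write $\overline{C}$ for the fiber of the counit $C\to R$. If $R$ is discrete, then $\overline C$ is coconnective exactly when $C$ is.

\begin{thm}[Theorem \ref{thm coconnective}]
Let $R$ be a connective Noetherian commutative ring spectrum. The map $\theta_C$ is an equivalence for every $R$-coalgebra $C$ of finite type with $\overline{C}$ coconnective if and only if $R$ is a discrete ring of finite global dimension.
\end{thm}

No nonzero Noetherian base allows us to drop boundedness altogether (Remark \ref{rem unbounded}). The finite type hypothesis is also necessary in the main examples: a bounded below cocommutative coalgebra over $H\z$, $ko$, $ku$ or $tmf$ satisfies the duality if and only if it is of finite type (Theorem \ref{thm finite type}).

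\subsection*{A criterion over an arbitrary base}

Over a base that is not regular, one can still ask which coalgebras satisfy the duality. We answer this question, for cocommutative coalgebras, for the version of $\theta_C$ with coefficients in an $R$-module $Y$:
\[
\theta_{C,Y}\colon \cothh^R(C;Y)\longrightarrow[\thh^R(C^\vee),Y].
\]
Call an $R$-module $M$ \emph{almost dualizable} if it is almost perfect and $M^\vee\ot_RN\to[M,N]$ is an equivalence for every discrete $R$-module $N$.

\begin{thm}[Theorem \ref{thm criterion}]\label{intro criterion}
Let $R$ be any connective commutative ring spectrum and let $C$ be a bounded below $R$-coalgebra. If $C$ is almost dualizable, then $\theta_{C,Y}$ is an equivalence for every bounded below $Y$. If $C$ is cocommutative, the converse holds.
\end{thm}

These results have the following consequences for a simply connected space $X$.
\begin{itemize}
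\item Corollary \ref{cor loops}: if $R$ is regular and each $H_i(X;\z)$ is finitely generated, then
\[
\left(\thh^R(R^X)\right)^\vee\simeq R\ot_\sph\Sigma^\infty_+\LL X.
\]
\item Examples \ref{ex spheres} and \ref{ex moore}: over the sphere spectrum, $\theta$ is not an equivalence for $X=\bigvee_{n\geq2}S^n$. It is an equivalence for an infinite wedge of Moore spaces, one for each prime.
\end{itemize}
We do not know whether, over the sphere, the single equivalence $\theta_C$ already forces a bounded below cocommutative $C$ to be almost dualizable.

\subsection*{Relation to commutative algebra}

Over a discrete ring, the cofiber of $M^\vee\ot N\to[M,N]$ computes stable cohomology, whose vanishing is known to detect finite projective dimension \cite{AV}. Iacob and Iyengar \cite{II} show that a Noetherian ring is regular if and only if all complexes of projectives are semi-projective, and the positive half of Theorem \ref{intro connective} for discrete rings could be deduced from their result. Factoring maps through finite complexes, as we do in Lemma \ref{lem approx}, is also central to Vogel's notion of regularity \cite{Bih}.

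The negative half of Theorem \ref{intro connective} needs a local-to-global principle: a Noetherian $R$ is regular as soon as its residue fields are perfect (Theorem \ref{thm residue}). For discrete rings this follows from a lemma of Bass and Murthy \cite{BM}. Sosnilo \cite[\S2.1]{Sos} proves it when $\pi_0R$ is local or the graded ring $\pi_*R$ is Noetherian. We remove these assumptions by means of the New Intersection Theorem.

\subsection*{Outline}

Section \ref{sec comparison} constructs the comparison map and analyzes it on square-zero coalgebras. Theorem \ref{intro criterion} is proved in Section \ref{sec almost}, and the local-to-global principle in Section \ref{sec regular}. Section \ref{sec noetherian} combines them to classify the base rings. Section \ref{sec loops} treats free loop spaces.

\begin{notation}
We work with $\infty$-categories, as in \cite{HA}. Throughout, $R$ is a connective $\mathbb{E}_\infty$-ring spectrum and $A=\pi_0R$.
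\begin{enumerate}
\item Algebras and coalgebras are $\mathbb{A}_\infty$, and cocommutative means $\mathbb{E}_\infty$. A coalgebra $C$ is \emph{simply connected} if $\overline C$ is $2$-connective.
\item Unless indicated otherwise, the tensor product $\ot$, the internal hom $[-,-]$ and the dual $M^\vee=[M,R]$ are taken in $\Mod_R$. We call $M$ \emph{reflexive} if $M\to M^{\vee\vee}$ is an equivalence. We identify $A$-modules in the classical sense with discrete $R$-modules.
\item A module $M$ is \emph{almost perfect} if, for every $n$, it receives a map from a perfect module with $n$-connective cofiber. It is of \emph{finite type} if each $\pi_iM$ is finitely generated over $A$. For Noetherian $R$, almost perfect means bounded below and of finite type \cite[7.2.4.17]{HA}. An almost perfect module of finite Tor-amplitude is perfect \cite[7.2.4.23]{HA}.
\item For $x_1,\dots,x_d\in A$, the \emph{Koszul module} $K$ is the tensor product of the cofibers of the maps $x_i\colon R\to R$. It satisfies $K^\vee\simeq\Sigma^{-d}K$.
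\end{enumerate}
\end{notation}

\section{The Comparison Map}\label{sec comparison}

To prove that the duality fails, or that it forces a finiteness property, we need a map defined for every coalgebra. We construct it here and identify some of its retracts.

\subsection{Construction}

For a symmetric monoidal $\infty$-category $\C$, the cyclic bar construction of an algebra $B$ is the composite
\[
\barc(B)\colon\ \Delta^\op\longrightarrow\assoc^\ot_\act\xrightarrow{\ B^\ot\ }\C^\ot_\act\xrightarrow{\ \ot\ }\C,
\]
see \cite[III.2]{NS}. Performing it in $\C^\op$ gives the cyclic cobar construction $\cobar(C)$ of a coalgebra, whose totalization is $\cothh(C)$ \cite[\S2]{BP}.

The functor $\ot\colon\C^\ot_\act\to\C$ is left adjoint to the inclusion of the fiber over $\langle1\rangle$. A lax symmetric monoidal functor $F$ commutes with these inclusions, so passing to mates gives a natural transformation $\ot\circ F_\act\to F\circ\ot$. For $F=(-)^\vee\colon\Mod_R^\op\to\Mod_R$ and an $R$-coalgebra $C$, we get a simplicial map $\barc(C^\vee)\to(\cobar(C))^\vee$. By adjunction we get, for every $R$-module $Y$, a cosimplicial map
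\begin{equation}\label{eq cosimplicial}
\cobar(C)\ot Y\longrightarrow[\barc(C^\vee),Y].
\end{equation}
In degree $r-1$, it is the map $C^{\ot r}\ot Y\to[(C^\vee)^{\ot r},Y]$ adjoint to evaluation.

\begin{defi}
Let $\cothh^R(C;Y)=\Tot(\cobar(C)\ot Y)$. The \emph{comparison map}
\[
\theta_{C,Y}\colon\cothh^R(C;Y)\longrightarrow[\thh^R(C^\vee),Y]
\]
is the totalization of \eqref{eq cosimplicial}, and $\theta_C=\theta_{C,R}$. For an $R$-module $M$, we denote by
\[
\psi_{M,Y}\colon M\ot Y\longrightarrow[M^\vee,Y]
\]
the map adjoint to evaluation.
\end{defi}

A coalgebra is quasi-proper in the sense of \cite[\S3.3]{BP} precisely when \eqref{eq cosimplicial} is a levelwise equivalence for $Y=R$. In that case $\theta_C$ is an equivalence.

\begin{lem}\label{lem retract}
If $C$ is cocommutative, then $\psi_{C,Y}$ is a retract of $\theta_{C,Y}$. In particular, if $\theta_C$ is an equivalence, then $C$ is reflexive.
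\end{lem}

\begin{proof}
In this case the construction factors through $\assoc^\ot_\act\to\Fin$. That is, \eqref{eq cosimplicial} is obtained by evaluating a map $C^{\ot S}\ot Y\to[(C^\vee)^{\ot S},Y]$, natural in the finite set $S$, on the simplicial circle $S^1_\bullet$. The point is a retract of $S^1_\bullet$.
\end{proof}

\begin{lem}\label{lem convergence}
If $C$ is simply connected, then $\cothh^R(C)$ is connective, and the map $\cothh^R(C)\ot Y\to\cothh^R(C;Y)$ is an equivalence for every bounded below $Y$.
\end{lem}

\begin{proof}
We may assume that $Y$ is connective. The codegeneracies are given by the counit, so the fiber of $\Tot_n\to\Tot_{n-1}$ for $\cobar(C)\ot Y$ is $\Sigma^{-n}C\ot\overline C^{\ot n}\ot Y$, which is $n$-connective. Taking $Y=R$ gives the first claim. Moreover, both $\cothh^R(C)\ot Y$ and $\cothh^R(C;Y)$ map to $\Tot_n(\cobar(C))\ot Y$ with $(n+1)$-connective fiber, for every $n$.
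\end{proof}

\subsection{Square-Zero Coalgebras}

Trivial square-zero extensions \cite[\S7.3.4]{HA} make sense in any stable symmetric monoidal $\infty$-category whose tensor product is exact in each variable: one embeds a small subcategory in its Ind-completion. Forming them in $\Mod_R^\op$ gives a cocommutative coalgebra $R\oplus M$ for every $R$-module $M$, which we call the \emph{square-zero coalgebra}. The next result uses the familiar weight decomposition of THH of a square-zero extension, compare \cite{Hes}. We only need its multilinear part.

\begin{prop}\label{prop square-zero}
Let $X_1,\dots,X_r$ be $R$-modules with $r\geq1$, and let $C$ be the square-zero coalgebra $R\oplus X_1\oplus\dots\oplus X_r$. Consider the canonical map
\[
X=X_1\ot\dots\ot X_r\longrightarrow X'=(X_1^\vee\ot\dots\ot X_r^\vee)^\vee.
\]
\begin{enumerate}[label=\upshape\textbf{(\roman*)}]
\item If $\theta_C$ is an equivalence, so is $X\to X'$.
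\item If $(\thh^R(C^\vee))^\vee$ is bounded below, so is $X'$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\G$ be the $\infty$-category of finitely supported $\z^r$-graded $R$-modules, with Day convolution. Place $X_i$ in the weight given by the $i$-th basis vector, and form $C$ in $\G$. The direct sum functor $\G\to\Mod_R$ is symmetric monoidal and preserves internal homs, so the map \eqref{eq cosimplicial} for $Y=R$ lifts to $\G$. Its component of weight $(1,\dots,1)$ is a cosimplicial map $E^\bullet\to E'^\bullet$, and $\Tot E^\bullet\to\Tot E'^\bullet$ is a retract of $\theta_C$.

For a finite set $S$, let $T(S)$ be the pointed set obtained from $S^r$ by collapsing the tuples with a repeated entry to a base point. The part of $C^{\ot S}$ of weight $(1,\dots,1)$ is a sum of copies of $X$ indexed by the injective tuples in $S^r$. For $f\colon S\to S'$, the map $C^{\ot S'}\to C^{\ot S}$ is, up to homotopy, the identity from the summand $u'$ to the summand $u$ if $fu=u'$, and zero otherwise. This follows from counitality, since $C$ has no other weights than those of $R$ and the $X_i$. The same description holds for $((C^\vee)^{\ot S})^\vee$ with $X'$ in place of $X$, and the comparison map is $X\to X'$ on each summand. Thus $\pi_jE^\bullet\to\pi_jE'^\bullet$ is the map of reduced cochains on the simplicial set $T(S^1_\bullet)$ induced by $\pi_jX\to\pi_jX'$.

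An injective tuple of $n$-simplices of $S^1_\bullet$ is nondegenerate if and only if it contains all $n$ simplices other than the base point. This forces $n=r-1$ or $n=r$. The realization of $T(S^1_\bullet)$ is the one-point compactification of the ordered configuration space of $r$ points on the circle, which is a disjoint union of $c=(r-1)!$ copies of $S^1\times\mathbb{R}^{r-1}$. Its reduced homology is therefore $\z^c$ in degrees $r-1$ and $r$. Hence the Tot spectral sequence has two adjacent columns and gives short exact sequences
\[
0\longrightarrow(\pi_{j+r}X)^c\longrightarrow\pi_j\Tot E^\bullet\longrightarrow(\pi_{j+r-1}X)^c\longrightarrow0.
\]
They map to the corresponding sequences for $X'$ and $E'^\bullet$, which proves (ii). If the middle maps are bijective for all $j$, then the left maps are injective and the right maps are surjective for all $j$. This proves (i).
\end{proof}

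\begin{rem}
Taking all $X_i$ equal to $M$ gives a converse to \cite[4.1(ii)]{BP}: the coalgebra $R\oplus M$ is quasi-proper if and only if $\theta$ is an equivalence for all the square-zero coalgebras $R\oplus M^{\oplus r}$.
\end{rem}

\section{Almost Dualizable Coalgebras}\label{sec almost}

In this section, we impose no finiteness condition on the connective ring spectrum $R$.

\begin{defi}
An $R$-module $M$ is \emph{almost dualizable} if it is almost perfect and the canonical map
\[
\varphi_{M,N}\colon M^\vee\ot N\longrightarrow[M,N]
\]
is an equivalence for every discrete $R$-module $N$.
\end{defi}

Almost dualizable modules form a thick subcategory containing the perfect modules.

\begin{thm}\label{thm criterion}
Let $C$ be a bounded below $R$-coalgebra.
\begin{enumerate}[label=\upshape\textbf{(\roman*)}]
\item If $C$ is almost dualizable, then $\theta_{C,Y}$ is an equivalence for every bounded below $R$-module $Y$. In particular,
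\[
\cothh^R(C)\simeq\left(\thh^R(C^\vee)\right)^\vee.
\]
\item If $C$ is cocommutative and $\theta_{C,Y}$ is an equivalence for every discrete $R$-module $Y$, then $C$ is almost dualizable.
\end{enumerate}
\end{thm}

We deduce the theorem from a statement about modules, Proposition \ref{prop modules}. An almost perfect module is approximated by perfect modules mapping into it. The key point is that an almost dualizable module is also approximated by perfect modules to which it maps.

\begin{lem}\label{lem approx}
Let $M$ be almost dualizable. For every $n$, there is a map from $M$ to a perfect module whose fiber is $n$-connective.
\end{lem}

\begin{proof}
Let $N=\tau_{\leq n}M$. It has finitely many nonzero homotopy groups, so $\varphi_{M,N}$ is an equivalence. Choose a perfect module $F$ and a map $F\to M$ with $(n+2)$-connective cofiber. The fiber $W$ of $F\to N$ is $(n+1)$-connective, hence a filtered colimit of $(n+1)$-connective perfect modules $W_\alpha$. Let $F_\alpha$ be the cofiber of $W_\alpha\to F$. Then $F_\alpha$ is perfect, $N\simeq\colim F_\alpha$, and each $F_\alpha\to N$ has $(n+1)$-connective fiber. We have
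\[
\pi_0[M,N]\cong\pi_0(M^\vee\ot N)\cong\colim\pi_0(M^\vee\ot F_\alpha)\cong\colim\pi_0[M,F_\alpha].
\]
So the truncation $M\to N$ lifts to a map $M\to F_\alpha$. Since $M\to N$ and $F_\alpha\to N$ have $(n+1)$-connective fibers, the lift has $n$-connective fiber.
\end{proof}

\begin{prop}\label{prop modules}
For a bounded below $R$-module $M$, the following are equivalent.
\begin{enumerate}[label=\upshape\textbf{(\alph*)}]
\item $M$ is almost dualizable.
\item $\psi_{M,Y}$ is an equivalence for every bounded below $Y$.
\item $\psi_{M,Y}$ is an equivalence for every discrete $Y$.
\end{enumerate}
\end{prop}

\begin{proof}
Assume (a). Applying Lemma \ref{lem approx} repeatedly, we obtain a tower
\[
\cdots\longrightarrow M_2\longrightarrow M_1\longrightarrow M_0=M
\]
of almost dualizable modules, in which every map has perfect cofiber and $M_j$ is $j$-connective for $j\geq1$. Let $Z=\colim M_j^\vee$. Since $[M_j,A]$ is $(-j)$-coconnective,
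\[
Z\ot A\simeq\colim\,[M_j,A]\simeq0.
\]
It follows that $[Z,Y]\simeq0$ for every discrete $Y$, as such a $Y$ is an $A$-module. By passing to the limit of the Postnikov tower, the same holds for every bounded below $Y$. For such $Y$ we thus have
\[
\lim_j\,[M_j^\vee,Y]\simeq0\qquad\text{and}\qquad\lim_j\,(M_j\ot Y)\simeq0,
\]
the second for connectivity reasons. Hence the tower formed by the cofibers of the maps $\psi_{M_j,Y}$ has limit zero. This tower consists of equivalences, because $\psi_{P,Y}$ is an equivalence for perfect $P$. So the cofiber of $\psi_{M,Y}$ vanishes, which proves (b).

Clearly (b) implies (c). Assume (c). The functor $[M^\vee,-]$ preserves products, so $M\ot A^I\to(M\ot A)^I$ is an equivalence for every set $I$. Suppose that $M$ is $s$-connective and let $G=\pi_sM$. Then $G\ot_AA^I\to G^I$ is surjective. Taking $I=G$ and lifting the identity tuple shows that $G$ is finitely generated. We can therefore map a finite sum of copies of $\Sigma^sR$ to $M$ with $(s+1)$-connective cofiber. This cofiber satisfies (c) again, and by iterating we find that $M$ is almost perfect.

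For an $R$-module $N$, let $N^+$ be its Brown--Comenetz dual, an $R$-module with $\pi_iN^+=\Hom(\pi_{-i}N,\Q/\z)$. Let $N$ be discrete. Then $N^+$ is discrete, and $\psi_{M,N^+}$ factors as
\[
M\ot N^+\longrightarrow[M,N]^+\xrightarrow{\ \varphi_{M,N}^+\ }(M^\vee\ot N)^+\simeq[M^\vee,N^+].
\]
The first map is an equivalence when $M$ is perfect, and its source and target are $n$-connective when $M$ is. It is therefore an equivalence for almost perfect $M$. By (c), $\varphi_{M,N}^+$ is an equivalence, hence so is $\varphi_{M,N}$. This proves (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm criterion}]
For (i), factor the map \eqref{eq cosimplicial} in degree $r$ as
\[
C\ot C^{\ot r}\ot Y\longrightarrow[C^\vee,C^{\ot r}\ot Y]\longrightarrow\big[C^\vee,[(C^\vee)^{\ot r},Y]\big].
\]
The first map is an equivalence by Proposition \ref{prop modules}, since $C^{\ot r}\ot Y$ is bounded below. The second is an equivalence by induction on $r$. So \eqref{eq cosimplicial} is a levelwise equivalence. Part (ii) follows from Lemma \ref{lem retract} and Proposition \ref{prop modules}.
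\end{proof}

\begin{rem}\label{rem test}
If $M$ is almost perfect, both sides of $\varphi_{M,N}$ preserve filtered colimits of discrete modules $N$. For the target, this holds because each $\pi_j[M,N]$ can be computed on a perfect approximation of $M$ that does not depend on $N$. It thus suffices to test $\varphi_{M,N}$ on finitely presented $A$-modules $N$. If $A=\z$, it suffices to test $N=\z$.
\end{rem}

\begin{cor}\label{cor regular}
If $R$ is regular, then $\theta_{C,Y}$ is an equivalence for every almost perfect $R$-coalgebra $C$ and every bounded below $Y$. Conversely, if $\theta_{R\oplus N,Y}$ is an equivalence for all finitely presented $A$-modules $N$ and all discrete $Y$, then $R$ is regular.
\end{cor}

\begin{proof}
The map $\varphi_{M,N}$ is an equivalence whenever $N$ is perfect. By Remark \ref{rem test}, every almost perfect module over a regular $R$ is therefore almost dualizable, and Theorem \ref{thm criterion}(i) applies. In the converse, Theorem \ref{thm criterion}(ii) shows that $N$ is almost dualizable. Then $\varphi_{N,N}$ is an equivalence. Writing $N$ as a filtered colimit of perfect modules, we see that its identity factors through one of them, so $N$ is perfect.
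\end{proof}

\section{Regular Ring Spectra}\label{sec regular}

From now on, $R$ is Noetherian unless stated otherwise. Square-zero coalgebras will only give us information about the residue fields of $R$ at maximal ideals. We show here that this suffices.

\begin{thm}\label{thm residue}
Let $R$ be a connective Noetherian commutative ring spectrum. If $A/\m$ is a perfect $R$-module for every maximal ideal $\m$ of $A$, then $R$ is regular.
\end{thm}

The difficulty is that a map from a perfect module which is an equivalence at one prime need not be an equivalence on a neighborhood, since its cofiber can have infinitely many nonzero homotopy groups. We overcome it with the New Intersection Theorem of Peskine--Szpiro, Hochster and Roberts \cite{Rob}: \emph{if a non-exact complex of finite free modules over a Noetherian local ring is concentrated in degrees $[s,t]$ and has homology of finite length, then $t-s$ is at least the Krull dimension of the ring.}

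We begin with two lemmas of a standard kind. We write $\kappa(\q)$ for the residue field of $A$ at a prime $\q$.

\begin{lem}\label{lem cells}
Let $M$ be an almost perfect $R$-module and let $\q$ be a prime such that $M\ot\kappa(\q)$ is bounded above. Then there are a finite cell $R$-module $P$ and a map $P\to M$ that becomes an equivalence after localizing at $\q$.
\end{lem}

\begin{proof}
Write $\kappa=\kappa(\q)$, and start with $Z_j=M$ for some $j$ such that $M$ is $j$-connective. Given $Z_j$ with $(Z_j)_\q$ $j$-connective, choose elements of $\pi_jZ_j$ mapping to a basis of $\pi_j(Z_j\ot\kappa)$. Let $Z_{j+1}$ be the cofiber of the resulting map from a finite sum of copies of $\Sigma^jR$. By Nakayama's lemma $(Z_{j+1})_\q$ is $(j+1)$-connective, and $Z_{j+1}\ot\kappa\simeq\tau_{\geq j+1}(Z_j\ot\kappa)$. For large $j$ we get $Z_j\ot\kappa\simeq0$, hence $(Z_j)_\q\simeq0$. Let $P$ be the fiber of $M\to Z_j$.
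\end{proof}

We also use the following form of Nakayama's lemma. If $L$ is of finite type and $K$ is a Koszul module on elements of a maximal ideal $\m$, then
\begin{equation}\label{eq nakayama}
(\pi_jL)_\m\neq0\quad\Longrightarrow\quad\pi_j(L\ot K)_\m\neq0.
\end{equation}
Indeed, $\pi_j(L)/x$ embeds in $\pi_j(L/x)$ for each $x\in\m$.

Part (ii) of the next lemma says that regular local ring spectra are Gorenstein, in the spirit of \cite{DGI}.

\begin{lem}\label{lem local}
Suppose that $A$ is local and that its residue field $k$ is a perfect $R$-module.
\begin{enumerate}[label=\upshape\textbf{(\roman*)}]
\item $R$ is regular, and so is $R_\p$ for every prime $\p$.
\item There is an integer $a(R)\geq0$ such that $k^\vee\simeq\Sigma^{-a(R)}k$.
\item For every finitely generated $A$-module $N$, the homotopy of $N\ot k$ vanishes above degree $a(R)$.
\item For every prime $\p$, we have $a(R)\leq a(R_\p)+\dim A$.
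\end{enumerate}
\end{lem}

\begin{proof}
If $N$ is a finitely generated $A$-module, then $N\ot k$ is bounded because $k$ is perfect. So $N$ is perfect by Lemma \ref{lem cells}. Localizing gives the rest of (i).

The dual $k^\vee$ is a $k$-module, and $k\simeq k^{\vee\vee}\simeq[k^\vee,k^\vee]_k$. Hence $\pi_*(k^\vee)$ is one-dimensional, and $k^\vee\simeq\Sigma^{-a}k$ for some integer $a$. Consequently, the dual of an $A$-module of finite length is concentrated in degree $-a$.

Let $d=\dim A$, and let $K$ be the Koszul module on a system of parameters. For $N$ as above, $N\ot K$ has homotopy groups of finite length, in degrees $[0,d]$. So $N^\vee\ot K\simeq\Sigma^d(N\ot K)^\vee$ has homotopy in degrees $[-a,-a+d]$. The module $N^\vee$ is perfect, hence of finite type, and \eqref{eq nakayama} shows that
\begin{equation}\label{eq range}
\pi_j(N^\vee)=0\quad\text{unless}\quad-a\leq j\leq-a+d.
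\end{equation}
The $k$-linear dual of $N\ot k$ is $N^\vee\ot k$, which is $(-a)$-connective. This proves (iii), and taking $N=k$ gives $a\geq0$. Finally, for $N=A/\p$, the localization $(N^\vee)_\p$ is the dual of $\kappa(\p)$ over $R_\p$. It is nonzero in degree $-a(R_\p)$, so (iv) follows from \eqref{eq range}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm residue}]
By Lemma \ref{lem local}(i), all the localizations $R_\q$ are regular. It is enough to show that $B=A/\p$ is perfect for each prime $\p$, since every finitely generated $A$-module is a finite extension of such modules. Finite Tor-amplitude can be checked on a finite Zariski cover. So it is enough to find, for each maximal ideal $\m$, an element $f\notin\m$ such that $B[1/f]$ is perfect over $R[1/f]$.

By Lemma \ref{lem cells}, there is a cofiber sequence $P\to B\to Z$ in which $Z_\m\simeq0$ and $P$ has finitely many cells, say of dimension at most $n$. Fix an integer
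\[
s>\max\{n+1,\ a(R_\p)\}.
\]
Below degree $s$, the module $Z$ has finitely many nonzero homotopy groups. They are finitely generated and vanish at $\m$. Thus there is $f\notin\m$ such that $Z[1/f]$ is $s$-connective. We claim that $Z[1/f]\simeq0$, which will finish the proof.

If not, let $\q$ be minimal among the primes with $f\notin\q$ and $Z_\q\not\simeq0$. The module $Z_\q$ is perfect over $R_\q$, so $Z_\q\ot A$ is a nonzero $s$-connective perfect complex over $A_\q$. Its homology has finite length by the minimality of $\q$. Its minimal free resolution lies in degrees $[s,t]$, where $t$ is the top degree of $Z\ot\kappa(\q)$. The New Intersection Theorem gives
\[
t\geq s+\dim A_\q.
\]
Since $t>n+1$, we have $\pi_t(B\ot\kappa(\q))\cong\pi_t(Z\ot\kappa(\q))\neq0$. In particular $\p\subseteq\q$, and parts (iii) and (iv) of Lemma \ref{lem local} give
\[
t\leq a(R_\q)\leq a(R_\p)+\dim A_\q.
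\]
Hence $s\leq a(R_\p)$, contrary to the choice of $s$.
\end{proof}

\section{Duality over Noetherian Ring Spectra}\label{sec noetherian}

We now classify the base rings, first for connective and then for coconnective coalgebras. The last subsection shows that the finite type hypothesis is necessary.

\subsection{Connective Coalgebras}

The following is the precise form of Theorem \ref{intro connective}.

\begin{thm}\label{thm connective}
For a connective Noetherian commutative ring spectrum $R$, the following are equivalent.
\begin{enumerate}[label=\upshape\textbf{(\alph*)}]
\item $R$ is regular.
\item $\theta_C$ is an equivalence for every bounded below $R$-coalgebra $C$ of finite type.
\item For every maximal ideal $\m$ of $A$, with $k=A/\m$, the square-zero coalgebra $C=R\oplus\Sigma^2k\oplus\Sigma^2k$ admits some equivalence of $R$-modules
\[
\cothh^R(C)\simeq\left(\thh^R(C^\vee)\right)^\vee.
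\]
\end{enumerate}
\end{thm}

\begin{lem}\label{lem detect}
Let $k=A/\m$ for a maximal ideal $\m$. If $k^\vee\not\simeq0$ and $(k^\vee\ot k^\vee)^\vee$ is bounded below, then $k$ is a perfect $R$-module.
\end{lem}

\begin{proof}
Being a nonzero $k$-module, $k^\vee$ has a retract $\Sigma^bk$. So $(k\ot k)^\vee$ is, up to a shift, a retract of $(k^\vee\ot k^\vee)^\vee$, and it is bounded below. Regard $k\ot k$ as a $k$-module. Then $(k\ot k)^\vee\simeq[k\ot k,k^\vee]_k$ has $\Sigma^b[k\ot k,k]_k$ as a retract, so $k\ot k$ is bounded above. By Lemma \ref{lem cells}, $k=k_\m$ is perfect over $R_\m$. It therefore has finite Tor-amplitude over $R$, and it is almost perfect, so it is perfect.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm connective}]
Corollary \ref{cor regular} shows that (a) implies (b), and (c) is a special case of (b). Assume (c), and let $k$ and $C$ be as in that statement.

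Suppose that $k^\vee\simeq0$. Then the unit $R\to C^\vee$ is an equivalence, so $\cothh^R(C)\simeq R$ by (c). By Lemma \ref{lem retract}, $C$ is a retract of $\cothh^R(C)$. Thus $\pi_2R\oplus k^2$ is a retract of the finitely generated module $\pi_2R$, which is absurd, as one sees by reducing modulo $\m$. Hence $k^\vee\not\simeq0$.

The coalgebra $C$ is simply connected, so $(\thh^R(C^\vee))^\vee$ is connective by (c) and Lemma \ref{lem convergence}. Proposition \ref{prop square-zero}(ii) shows that $(k^\vee\ot k^\vee)^\vee$ is bounded below, and Lemma \ref{lem detect} shows that $k$ is perfect. Since $\m$ was arbitrary, $R$ is regular by Theorem \ref{thm residue}.
\end{proof}

\subsection{Coconnective Coalgebras}

Here we use a theorem of Lurie \cite[11.3.3.3]{SAG}, see also \cite{Jor} and \cite[\S2.2]{Sos}: \emph{a regular Noetherian connective commutative ring spectrum with finitely many nonzero homotopy groups is discrete.}

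\begin{thm}\label{thm coconnective}
Let $R$ be a connective Noetherian commutative ring spectrum. The map $\theta_C$ is an equivalence for every $R$-coalgebra $C$ of finite type with $\overline C$ coconnective if and only if $R$ is a discrete ring of finite global dimension.
\end{thm}

\begin{proof}
Over a discrete Noetherian ring of finite global dimension, these coalgebras are quasi-proper by the proof of \cite[5.1]{BP}. This gives one implication. For the other, assume that all the maps $\theta_C$ in the statement are equivalences. By Proposition \ref{prop square-zero}(i), every coconnective module $M$ of finite type is reflexive and satisfies
\begin{equation}\label{eq square}
M\ot M\xrightarrow{\ \simeq\ }(M^\vee\ot M^\vee)^\vee.
\end{equation}
Taking $M=A/\m$, we see from Lemma \ref{lem detect} and Theorem \ref{thm residue} that $R$ is regular.

Next we show that $R$ is discrete. Fix a maximal ideal $\m$, let $a=a(R_\m)$, and let $K$ be the Koszul module on generators $x_1,\dots,x_e$ of $\m$. The homotopy groups of $K$ have finite length and are supported at $\m$, so each $\tau_{\leq n}K$ is perfect. Define
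\[
M=\colim_n\,(\tau_{\leq n}K)^\vee.
\]
The cofiber of $(\tau_{\leq n-1}K)^\vee\to(\tau_{\leq n}K)^\vee$ is $(\Sigma^n\pi_nK)^\vee$. By Lemma \ref{lem local}(ii), it is a module of finite length placed in degree $-a-n$. Thus $M$ is coconnective and of finite type. On the other hand $M^\vee\simeq\lim\tau_{\leq n}K\simeq K$, so that
\[
M\simeq M^{\vee\vee}\simeq\Sigma^{-e}K.
\]
Hence $K$ is bounded above, and so is $R_\m$ by \eqref{eq nakayama}. By Lurie's theorem $R_\m$ is discrete. As $\m$ was arbitrary, $R=A$ is a discrete regular ring.

It remains to see that $A$ has finite Krull dimension. If not, choose maximal ideals $\m_1,\m_2,\dots$ with strictly increasing heights $h_i$. Let $k_i=A/\m_i$ and $n_i=\lfloor h_i/2\rfloor$, and consider the coconnective module of finite type
\[
M=\bigoplus_i\Sigma^{-n_i}k_i.
\]
Since $k_i^\vee\simeq\Sigma^{-h_i}k_i$ and $n_i-h_i$ tends to $-\infty$, we have $M^\vee\simeq\bigoplus_i(\Sigma^{-n_i}k_i)^\vee$. Also $k_i\ot k_j\simeq0$ for $i\neq j$. The map \eqref{eq square} is therefore the canonical map
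\[
\bigoplus_i\Sigma^{-2n_i}k_i\ot k_i\longrightarrow\prod_i\Sigma^{-2n_i}k_i\ot k_i.
\]
In degree zero, the $i$-th term is $\Tor^A_{2n_i}(k_i,k_i)$, which is nonzero because $2n_i\leq h_i$. So the map is not surjective on $\pi_0$, a contradiction.
\end{proof}

\begin{rem}\label{rem unbounded}
If $R\not\simeq0$, then $\theta_C$ fails to be an equivalence for some $C$ of finite type. By Theorem \ref{thm coconnective}, we need only consider a discrete regular $R$. For $k=A/\m$, take $X_1=\bigoplus_{n\geq0}\Sigma^nk$ and $X_2=\bigoplus_{n\geq0}\Sigma^{-n}k$. The map $X\to X'$ of Proposition \ref{prop square-zero} goes from the sum to the product of the modules $\Sigma^{n-n'}k\ot k$, and it is not surjective on $\pi_0$. A similar example in \cite[\S3.3]{BP} shows that the linear dual is not monoidal on such modules.
\end{rem}

\subsection{The Finite Type Hypothesis}

With coefficients, Theorem \ref{thm criterion}(ii) already forces a bounded below cocommutative coalgebra to be almost perfect. For the most common regular bases, coefficients are not needed.

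\begin{thm}\label{thm finite type}
Let $R$ be regular and Noetherian, with $\pi_0R$ equal to $\z$ or to a complete local ring. For a bounded below cocommutative $R$-coalgebra $C$, the map $\theta_C$ is an equivalence if and only if $C$ is of finite type.
\end{thm}

If $R'$ is a commutative $R$-algebra that is perfect as an $R$-module, then $[M,R']\simeq M^\vee\ot R'$. So base change to $R'$ preserves reflexivity. Over a field, a reflexive module has finite-dimensional homotopy groups. The analogue over $\z$ is probably known, but we include a proof.

\begin{lem}\label{lem integers}
An abelian group $G$ that is reflexive as an $H\z$-module is finitely generated.
\end{lem}

\begin{proof}
By base change to $\fp$, the group $G/pG$ is finite for every prime $p$. A nonzero homomorphism $G\to\z$ splits off a summand $\z$, and this can happen only finitely many times. So we may assume that $\Hom(G,\z)=0$. Then $G^\vee\simeq\Sigma^{-1}E$ with $E=\Ext(G,\z)$. The group $E$ is reflexive and $E^\vee\simeq\Sigma^{-1}G$, so the roles of $G$ and $E$ are symmetric.

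Let $V=\Ext(\Q,\z)$, a rational vector space whose dimension is the continuum $\mathfrak c$. From $[\Q,E^\vee]\simeq[\Q\ot E,\z]$ we obtain
\begin{equation}\label{eq divisible}
\Hom(\Q,G)\cong\Hom_\Q\big(\Q\ot\Ext(G,\z),V\big).
\end{equation}
The same formula holds for every summand of $G$. It is false for $\Q$ and for $\z/p^\infty$, since for these groups the left side has cardinality at most $\mathfrak c$ and the right side has cardinality $2^{\mathfrak c}$. Hence $G$ has no nonzero divisible subgroup, and \eqref{eq divisible} shows that $E$ is torsion. By symmetry $G$ is torsion. Now $E\cong\Hom(G,\Q/\z)$ is a compact torsion group, so it has bounded exponent by the Baire category theorem. Then $G$ has bounded exponent too, and it is finite because each $G/pG$ is.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm finite type}]
One implication is Theorem \ref{thm connective}. For the other, Lemma \ref{lem retract} reduces us to showing that a bounded below reflexive module $M$ is almost perfect. It suffices to prove that its lowest homotopy group $G$ is finitely generated. Indeed, we can then kill $G$ with finitely many cells, the cofiber is again reflexive, and we can iterate.

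Suppose that $A=\z$. Then $M\ot\z$ is reflexive over $H\z$. It is the sum of its shifted homotopy groups, the lowest of which is $G$, so Lemma \ref{lem integers} applies.

Suppose that $A$ is complete local with maximal ideal $\m$. Then $M\ot A/\m$ is reflexive over $A/\m$, so $G/\m G$ is finite-dimensional. As $R$ is $\m$-complete, so is $M\simeq[M^\vee,R]$, and $G$ is derived $\m$-complete \cite[7.3.4.1]{SAG}. Choose a map $A^r\to G$ that is surjective modulo $\m$. Its cokernel is derived complete and vanishes modulo $\m$, so it is zero by the derived Nakayama lemma \cite[Tag 0G1U]{Stacks}.
\end{proof}

\section{Applications to Free Loop Spaces}\label{sec loops}

Let $X$ be a simply connected space. The cocommutative coalgebra $C=R\ot_\sph\Sigma^\infty_+X$ has as its dual the cochain algebra $R^X$. For $R=\sph$ we write $DX$ for this algebra. By \eqref{eq loops} and Lemma \ref{lem convergence}, the comparison map takes the form
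\begin{equation}\label{eq loop map}
Y\ot_\sph\Sigma^\infty_+\LL X\longrightarrow[\thh^R(R^X),Y]
\end{equation}
for every bounded below $R$-module $Y$. We say that $X$ is of finite type if each $H_i(X;\z)$ is finitely generated.

\begin{cor}\label{cor loops}
Let $R$ be a regular connective commutative ring spectrum, not necessarily Noetherian. If $X$ is simply connected and of finite type, then
\[
R\ot_\sph\Sigma^\infty_+\LL X\xrightarrow{\ \simeq\ }\left(\thh^R(R^X)\right)^\vee.
\]
For $R=H\z$, $ko$, $ku$ or $tmf$, and $X$ simply connected, this map is an equivalence only if $X$ is of finite type.
\end{cor}

\begin{proof}
If $X$ is of finite type, then $C$ is almost perfect and Corollary \ref{cor regular} applies. Conversely, for the four listed rings, Theorem \ref{thm finite type} shows that $C$ is almost perfect. Hence so is the $H\z$-module $C\ot\z\simeq H\z\ot_\sph\Sigma^\infty_+X$.
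\end{proof}

\begin{ex}
Since $\LL\mathbb{CP}^\infty\simeq S^1\times\mathbb{CP}^\infty$, the dual of $\thh^{ku}(ku^{\mathbb{CP}^\infty})$ is a free $ku$-module with one generator in each nonnegative degree.
\end{ex}

Over the sphere spectrum, Theorem \ref{thm criterion} and Remark \ref{rem test} give a homological criterion.

\begin{cor}\label{cor sphere}
Let $R=\sph$ and let $X$ be simply connected. The map \eqref{eq loop map} is an equivalence for every bounded below spectrum $Y$ if and only if $X$ is of finite type and the canonical map $H_*(DX;\z)\to H^{-*}(X;\z)$ is an isomorphism.
\end{cor}

We end with two examples over $\sph$. They show that, for the duality to hold, it is not enough for $X$ to be of finite type and not necessary for $X$ to be stably finite. Both use Serre's result that, for odd $p$, the first $p$-torsion in $\pi_*\sph$ occurs in degree $2p-3$.

\begin{ex}\label{ex spheres}
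Let $X=\bigvee_{n\geq2}S^n$. We claim that $\Sigma^\infty_+\LL X\to\thh(DX)^\vee$ is not an equivalence. By Lemma \ref{lem retract}, it suffices to show that $M=\bigoplus_{n\geq2}\Sigma^n\sph$ is not reflexive. Let $Q$ be the cofiber of
\[
\bigoplus_{n\geq2}\Sigma^{-n}\sph\longrightarrow\prod_{n\geq2}\Sigma^{-n}\sph\simeq M^\vee.
\]
Dualizing gives a fiber sequence $Q^\vee\to M^{\vee\vee}\to M$ whose second map is a retraction of $M\to M^{\vee\vee}$. If $M$ were reflexive, we would have $[Q,\sph]\simeq0$. This implies $[Q,\sph/p^j]\simeq0$ for all $p$ and $j$, and so $[Q,\widehat\sph]\simeq0$ for $\widehat\sph=\prod_p\sph^\wedge_p$. The cofiber of $\sph\to\widehat\sph$ is the nonzero rational spectrum $H(\widehat\z/\z)$, so $Q$ would be rationally trivial. However,
\[
\pi_0Q=\prod_{n\geq2}\pi_n\sph\Big/\bigoplus_{n\geq2}\pi_n\sph
\]
has an element of infinite order, represented by a sequence with an entry of order $p$ in degree $2p-3$ for each odd prime $p$.
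\end{ex}

\begin{ex}\label{ex moore}
Let $X$ be the wedge, over all primes $p$, of the Moore spaces $S^p\cup_pe^{p+1}$. Then $M=\Sigma^\infty X\simeq\bigoplus_p\Sigma^p\sph/p$ is not a finite spectrum, and $M^\vee\simeq\prod_p\Sigma^{-p-1}\sph/p$. For fixed $j$ and large $p$ we have $0<j+p+1<2p-3$, so $\pi_j(\Sigma^{-p-1}\sph/p)=0$. The product is therefore also a sum. It follows that
\[
H_*(M^\vee;\z)\cong\bigoplus_pH^{-*}(\Sigma^p\sph/p;\z)\cong H^{-*}(M;\z).
\]
By Corollary \ref{cor sphere}, we obtain $\thh(DX)^\vee\simeq\Sigma^\infty_+\LL X$.
\end{ex}

\end{document}
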